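# Exact energy flux and unbounded direct transfer in the spin turbulence of a noise-driven spinor Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy cascade of a trapped spin-1 condensate under spatially uniform, noisy spin driving, using the full Gross–Pitaevskii equation in two and three dimensions. For rapid spin rotation, we obtain the injection spectrum and the energy flux exactly, with no closure or weak-coupling assumption. Both follow from equal-time images of the three spin components. We also prove that the drive transfers energy directly to small scales: from every nonzero finite-energy state, the kinetic energy above any given wavenumber is almost surely unbounded in time. This holds whenever the noise generates all SU(3) spin transformations and the spin-dependent interaction is nonzero.

---

A power-law spectrum does not by itself establish a turbulent cascade. One also needs the energy flux and its direction. In classical fluids, the flux is tied to measurable statistics by Kolmogorov's four-fifths law [1], and for white-noise forcing the injected power is known exactly [2]. In scalar Bose–Einstein condensates (BECs), cascade fluxes have been measured and related to spectral amplitudes [3,4].

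Less is known for spin turbulence. Scaling arguments and weak-wave theory predict a $k^{-7/3}$ spectrum [5,6]. A resonant radio-frequency (RF) field sustains turbulent textures in spin-1 BECs, with magnetic-field noise and chaotic spin dynamics playing important roles [7–10]. Recently, Lee *et al.* [11] measured a spin-interaction energy spectrum consistent with $k^{-7/3}$, and inferred a direct cascade from the delayed response of high wavenumbers in free decay. Their data did not resolve the flux or the transfer to other energy channels. The injection rate was described by a two-parameter phenomenological model, and the injection scale was left undetermined.

In this paper, we derive the injection spectrum and the flux from the equation of motion, and we prove that the drive transfers energy to arbitrarily high wavenumbers. The key observation is that a uniform SU(3) transformation changes only the spin-interaction part of the energy.

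In the frame rotating with the RF field, the order parameter $\Psi=(\Psi_{+1},\Psi_0,\Psi_{-1})^{\rm T}$ obeys

$$
i\hbar\partial_t\Psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+V+c_0n+c_2\mathbf M\cdot\mathbf F+\hbar\delta F_z-\hbar\Omega F_x+qF_z^2\Big]\Psi. \tag{1}
$$

Here $n=\Psi^\dagger\Psi$, $\mathbf M=\Psi^\dagger\mathbf F\Psi$, and $V$ is a harmonic trap, possibly anisotropic, in $d=2$ or $3$ dimensions. We assume $c_0>0$ and $c_0+c_2>0$. The energy without Zeeman terms is

$$
\mathcal E=\int\Big[\frac{\hbar^2|\nabla\Psi|^2}{2m}+Vn+\frac{c_0}{2}n^2\Big]+\mathcal E_s,\qquad \mathcal E_s=\frac{c_2}{2}\int|\mathbf M|^2 .
$$

We write $\mathcal E_{s0}=\frac{c_2}{2}\int n^2$ for the fully magnetized value of $\mathcal E_s$, and $N=\int n$. Five quadrupole matrices $Q_a$, with ${\rm tr}\,Q_aQ_b=2\delta_{ab}$, define the nematic densities $\mathcal N_a=\Psi^\dagger Q_a\Psi$. The spectra $E_s(k)$ and $E_{\mathcal N}(k)$ are the ensemble-averaged shell decompositions of $\frac{c_2}{2}\int|\mathbf M|^2$ and $\frac{c_2}{2}\int\sum_a\mathcal N_a^2$.

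Noise is indispensable in Eq. (1). With constant parameters, the rotating-frame energy is conserved, so the drive does at most $2\hbar N\sqrt{\delta^2+\Omega^2}$ of work. For white detuning noise, $\langle\delta(t)\delta(t')\rangle=2\Gamma\,\delta(t-t')$, this is replaced by

$$
\frac{d}{dt}\big\langle\mathcal E+\mathcal E_q-\hbar\Omega S_x\big\rangle=\hbar\Omega\Gamma\langle S_x\rangle, \tag{2}
$$

where $\mathcal E_q=q\int\Psi^\dagger F_z^2\Psi$ and $S_x=\int M_x$. Since $|S_x|\le N$, the long-time mean power is $\hbar\Omega\Gamma$ times the mean spin along the RF field, at every drive strength. This agrees with the role of field fluctuations found numerically in Ref. [7].

We next consider rotation that is rapid compared with the condensate dynamics. In a frame following the rotation, the quadratic Zeeman axis wanders over the sphere, with quadrupolar correlation time $\tau_2$. In the fast-rotation limit (see Supplemental Material), the three Zeeman terms of Eq. (1) are replaced by isotropic quadrupolar noise,

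$$
d\Psi\big|_{\rm drive}=-i\sqrt{\frac{\gamma}{16}}\sum_{a=1}^5Q_a\Psi\circ dW_a,\qquad
\gamma=\frac{32\,q^2\tau_2}{15\,\hbar^2},\qquad
\tau_2=\frac{\Gamma}{3\Omega^2}+\frac1{12\Gamma}, \tag{3}
$$

with independent Wiener processes $W_a$. For this dynamics the spectral budget is exactly

$$
\partial_tE_s(k)=I(k)-\mathcal T(k),\qquad
I(k)=\frac{\gamma}{8}\big[3E_{\mathcal N}(k)-5E_s(k)\big], \tag{4}
$$

where $\mathcal T(k)$ is the energy removed from the shell per unit time by spin currents. Integrating $I(k)$ gives the total power,

$$
\Pi=\frac{d\langle\mathcal E\rangle}{dt}=\gamma\Big\langle\frac12\mathcal E_{s0}-\mathcal E_s\Big\rangle. \tag{5}
$$

Equations (4) and (5) hold for any interaction strength and any ensemble, including states with vortices and strong density variations.

Equation (5) is the feedback between texture and injection that was sought in Ref. [11]. The drive pushes $\mathcal E_s$ toward $\mathcal E_{s0}/2$, the value for uniformly random spinors, and the power is proportional to the remaining deficit. Equation (4) locates the injection. For $c_2>0$, a shell is pumped precisely when $E_{\mathcal N}/E_s>5/3$. If both spectra decay as $k^{-7/3}$, the power exchanged with the drive above $k$ is $O(k^{-4/3})$.

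For a spin-isotropic ensemble, as observed at large $\Omega$ [11], a single imaging axis suffices:

$$
I(k)=\frac{4q^2\tau_2}{\hbar^2}\big[E_Q(k)-E_z(k)\big]. \tag{6}
$$

Here $E_z$ is the spectrum of $n_{+1}-n_{-1}$, and $E_Q$ is that of $(n_{+1}-2n_0+n_{-1})/\sqrt3$, with $n_m=|\Psi_m|^2$. The imaging sequence of Ref. [11] already records all three densities. In a stationary shell without losses, $\mathcal T(k)=I(k)$, so these images also determine the nonlinear transfer.

The same argument gives the flux through a given scale. Let $\Psi_K$ be the projection of $\Psi$ onto trap levels below $\hbar^2K^2/2m$. Let $\Pi(K)$ be the mean rate at which the undriven terms of Eq. (1) remove the energy $\mathcal E[\Psi_K]$. Then

$$
\Pi(K)=\gamma\Big\langle\frac12\mathcal E_{s0}[\Psi_K]-\mathcal E_s[\Psi_K]\Big\rangle-\frac{d}{dt}\big\langle\mathcal E[\Psi_K]\big\rangle. \tag{7}
$$

Whenever the modes below $K$ are statistically stationary,

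$$
|\Pi(K)-\Pi|\le\gamma|c_2|\Big\langle\int\big(|\Psi|+|\Psi_K|\big)^3|\Psi-\Psi_K|\Big\rangle. \tag{8}
$$

The flux is thus constant and equal to $\Pi$, up to an error set by the unresolved part of the field.

The quantity with this constant flux is the total energy. By Eqs. (4) and (5), a stationary $\langle\mathcal E_s\rangle$ requires $\int\mathcal T\,dk=\Pi$, so the nonlinear transfer does not conserve spin-interaction energy. All of the injected power is passed to the kinetic, trap and density channels. This quantifies the inter-channel transfer suggested in Ref. [11].

These identities do not exclude that injection stops and the condensate remains at bounded energy. To rule this out, we consider a general uniform drive,

$$
d\Psi\big|_{\rm drive}=-iA_0\Psi\,dt-i\sum_{l\ge1}A_l\Psi\circ dW_l, \tag{9}
$$

with finitely many constant Hermitian matrices $A_l$. We call the noise *complete* if the traceless parts of $iA_l$, $l\ge1$, generate the Lie algebra $\mathfrak{su}(3)$.

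**Theorem.** *Let $c_2\ne0$ and let the noise be complete. For every $N>0$ and $R>0$ there are constants $C,b>0$ such that, for every finite-energy initial state with $N$ atoms,*

$$
\mathbb P\big(\mathcal E(t')\le R\ \text{for all } t'\le t\big)\le Ce^{-bt}. \tag{10}
$$

*With probability one, for every $K$, the kinetic energy carried by wavenumbers $k>K$ is unbounded in time.*

The fast-rotation noise of Eq. (3) is complete. The theorem also covers Eq. (1) at any finite $\Omega$ if the RF amplitude and the bias field both carry white noise, however weak. Bias-field noise shifts $\delta$ and $q$ together, and to linear order it acts through $F_z+\alpha F_z^2$, with $\alpha=-2q/\hbar\omega_0$ and $\omega_0$ the Larmor frequency. Together with $F_x$, this is complete for $0<|\alpha|<1$. The condition $c_2\neq0$ is necessary, since otherwise $\mathcal E$ is conserved.

Unbounded growth was previously proved for linear [12,13] and nonlinear [14,15] Schrödinger equations with random forcing that varies in space. We use the compactness and stopping-time argument of Refs. [13,14] in the last stage of the proof. The mechanism here is different, because a uniform drive commutes with the kinetic energy and cannot create gradients by itself. It instead modulates the spin interaction. We show that the second-order energy gain from this modulation, averaged over SU(3), is proportional to

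$$
c_2^2\int n\Big(n|\nabla\Psi|^2-|{\rm Im}\,\Psi^\dagger\nabla\Psi|^2\Big). \tag{11}
$$

This analogue of an energy-weighted sum rule is strictly positive for every nonzero trapped state, so no state can be a ceiling for the energy.

Finally, we note the limits of these results. We have not derived the exponent $-7/3$, and Eqs. (7) and (8) do not assert that a stationary range exists. The theorem gives neither monotonic growth nor a growth rate, and it concerns a lossless gas in an infinitely deep trap. For detuning noise alone at finite $\Omega$, we prove only that any given energy is exceeded with probability tending to one in the fast-rotation limit.

As an illustration of scale, take $q/h=10.5$ Hz and $\Omega/2\pi=150$ Hz [11], and assume $\Gamma=\Omega/2$. Then $\tau_2\approx0.35$ ms and $\gamma\approx3\ {\rm s}^{-1}$. A quantitative comparison requires the actual noise spectrum, or deliberately applied noise of known $\Gamma$.

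In summary, for rapid noisy rotation the energy flux of spin turbulence is fixed by measurable second-order spectra, and complete uniform noise drives energy beyond every wavenumber. Equation (5) allows the proposed relation $E_s(k)\propto\Pi^{2/3}k^{-7/3}$ [5,11] to be tested without fitting the injection rate.

---

# Supplemental Material

We set $\hbar=m=1$ and $h=-\frac12\nabla^2+V$. Constants $C$ may change from line to line.

## Methods

### Removal of the drive

The traces of the $A_l$ contribute only a global phase, so we drop them. Let $U(t)\in{\rm SU}(3)$ solve

$$
dU=-iA_0U\,dt-i\sum_{l\ge1}A_lU\circ dW_l,\qquad U(0)=1,
$$

and put $\Psi=U\phi$. For $z\in\mathbb C^3$, define

$$
p_1(z)=\frac{c_2}{2}\Big(|z^\dagger\mathbf Fz|^2-\frac12|z|^4\Big),\qquad p_U(z)=p_1(Uz),\qquad X_p=-i\frac{\partial p}{\partial\bar z}.
$$

With $g=c_0+c_2/2>0$, the equation of motion becomes

$$
\partial_t\phi=-i\big(h+g|\phi|^2\big)\phi+X_{p(t)}(\phi),\qquad p(t)=p_{U(t)}. \tag{S1}
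$$

We introduce

$$
H(\phi)=\langle\phi,h\phi\rangle+\frac g2\int|\phi|^4,\qquad P_p(\phi)=\int p(\phi).
$$

Then $H(\Psi)=H(\phi)$ and $\mathcal E=H(\phi)+P_{p(t)}(\phi)$.

In the Cartesian spin basis, $|z^\dagger\mathbf Fz|^2=|z|^4-|z\cdot z|^2$, where the dot product has no complex conjugation. Put $a_U(z,v)=(Uz)\cdot(Uv)$. Symmetric tensors form an irreducible six-dimensional representation of SU(3), and the identity tensor has squared norm 3. Schur orthogonality therefore gives, for normalized Haar measure,

$$
\int dU\,\overline{a_U(z,v)}\,a_U(z',v')=\tfrac14\big[(z^\dagger z')(v^\dagger v')+(z^\dagger v')(v^\dagger z')\big]. \tag{S2}
$$

In particular, $\int dU\,|a_U(z,z)|^2=|z|^4/2$, so $\int dU\,p_U=0$.

Let $\mathcal V$ be the finite-dimensional real span of the $p_U$, and let $\mathcal C$ be their convex hull. *The set $\mathcal C$ contains a neighborhood of $0$ in $\mathcal V$.* Otherwise a nonzero linear functional would be nonnegative on all $p_U$. It has zero Haar mean, so it would vanish on all $p_U$, a contradiction.

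A *control* is a measurable function $p(t)$ with values in $\mathcal C$, and we study Eq. (S1) for arbitrary controls. For $p\in\mathcal C$, the quantity $g|z|^4+2p(z)$ lies between $c_0|z|^4$ and $(c_0+c_2)|z|^4$. Hence $H+P_p$ and $H$ are comparable, uniformly in $p$.

### Existence and compactness

Define

$$
\|f\|_{\Sigma_r}=\|f\|_{L^r}+\|\nabla f\|_{L^r}+\||\mathbf r|f\|_{L^r},\qquad \Sigma=\Sigma_2 .
$$

The energy space $\Sigma$ embeds in $L^6$, and compactly in $L^2\cap L^4$. For a time interval $J$, let $\mathcal Y=C(J;\Sigma)\cap L^2(J;\Sigma_6)$. The Strichartz estimates for the harmonic oscillator [16,17] state that, for $|J|\le1$, solutions of $\partial_t\eta=-ih\eta+f$ satisfy

$$
\|\eta\|_{\mathcal Y}\le C\big(\|\eta(t_0)\|_\Sigma+\|f\|_{L^1(J;\Sigma)}\big). \tag{S3}
$$

The same holds with $\Sigma,\Sigma_6$ replaced by $L^2,L^6$. For $d=3$ this is the endpoint estimate, and for $d=2$ it follows from the $L^3_tL^6$ estimate. Hölder's inequality gives

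$$
\|f_1f_2f_3\|_{L^1(J;\Sigma)}\le C|J|^{1/2}\prod_i\|f_i\|_{\mathcal Y}. \tag{S4}
$$

By contraction, Eq. (S1) has a solution in $\mathcal Y$ for every control, on an interval whose length depends only on $\|\phi(t_0)\|_\Sigma$. It continues as long as $H$ stays bounded. Since the fixed-point map is polynomial, the solution depends smoothly on parameters multiplying the control.

Uniqueness holds in the larger class $L^\infty(J;\Sigma)$. Indeed, the difference $\eta$ of two solutions with the same data obeys $\|\eta\|_{L^2_tL^6}\le C|J|^{1/2}\|\eta\|_{L^2_tL^6}$.

Phase invariance of $p$ gives ${\rm Re}\,z^\dagger X_p(z)=0$, so $X_p$ does not change the density. Therefore $N$ is conserved and

$$
\frac{dH}{dt}=G_{p(t)}(\phi),\qquad G_p(\phi)={\rm Re}\int\nabla\phi^\dagger\cdot\nabla\big[X_p(\phi)\big]. \tag{S5}
$$

While $p$ is constant, $H+P_p$ is conserved:

$$
H(\phi(t_1))-H(\phi(t_0))=P_p(\phi(t_0))-P_p(\phi(t_1)). \tag{S6}
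$$

Thus piecewise constant controls give global solutions.

For the random control, expand $p_{U(t)}=\sum_ju_j(t)e_j$ in a basis of $\mathcal V$. Then $d\mathcal E=\sum_jP_{e_j}(\phi)\,du_j$. The $u_j$ are smooth functions on a compact group, and $|P_{e_j}|\le C\mathcal E$. Itô's formula and Gronwall's inequality, applied up to the exit times of $\mathcal E$, give global existence almost surely. They also bound all moments of $\mathcal E$ on finite intervals when the initial moments are finite, which we assume for ensemble averages.

**Lemma 1.** *Let $\phi_j$ solve Eq. (S1) on $[0,T]$ with controls $p_j$ and $H(\phi_j(t))\le R$. Suppose that $\phi_j(0)\to\phi_0$ in $L^2$ and $p_j\to p$ weak-$*$ in $L^\infty$. Then the solution $\phi$ with data $\phi_0$ and control $p$ exists on $[0,T]$ and satisfies $H(\phi(t))\le R$. Moreover, $\phi_j\to\phi$ in $C([0,T];L^2\cap L^4)$.*

*Proof.* The $\phi_j$ are bounded in $\Sigma$, and the $\partial_t\phi_j$ are bounded in $\Sigma^*$. By compactness of the embedding and the Arzelà–Ascoli theorem, every subsequence has a further subsequence converging in $C([0,T];L^2\cap L^4)$. Cubic monomials then converge in $C([0,T];L^{4/3})$. Equation (S1) is linear in the control, so the limit solves it with control $p$. Lower semicontinuity gives $H\le R$, and uniqueness identifies the limit. ∎

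## Determination of the energy flux

### Work done at finite drive strength

The deterministic part of Eq. (1), with $\delta=0$, conserves $\mathcal E+\mathcal E_q-\Omega S_x$. The detuning noise is a random rotation about $z$, with generator $\Gamma\partial_\theta^2$ in the rotation angle $\theta$. It leaves $\mathcal E$ and $\mathcal E_q$ unchanged, while $\partial_\theta^2S_x=-S_x$. This proves Eq. (2).

### Fast-rotation limit

Let $\mathcal D(t)$ be the spin rotation generated by $\delta(t)F_z-\Omega F_x$, and write $\mathcal D^\dagger F_z\mathcal D=\hat{\mathbf e}(t)\cdot\mathbf F$. This rotation does not change $\mathcal E$, $E_s(k)$ or $E_{\mathcal N}(k)$. After it is removed, the drive is, up to a constant,

$$
q\big[(\hat{\mathbf e}\cdot\mathbf F)^2-\tfrac23\big]=q\sum_ay_a(t)Q_a,\qquad
\sum_ay_a(0)y_a(t)=\tfrac13P_2\big(\hat{\mathbf e}(0)\cdot\hat{\mathbf e}(t)\big),
$$

with $P_2$ the Legendre polynomial.

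For $\Omega,\Gamma>0$, the rotation is a hypoelliptic diffusion on SO(3) that mixes exponentially to Haar measure. Its stationary law is invariant under right multiplication, under which the $y_a$ transform irreducibly. Hence $\langle y_a\rangle=0$, and Schur's lemma gives

$$
\int_0^\infty\langle y_a(0)y_b(t)\rangle\,dt=\frac{\tau_2}{15}\delta_{ab},\qquad
\tau_2\equiv\int_0^\infty\big\langle P_2(\hat{\mathbf e}(0)\cdot\hat{\mathbf e}(t))\big\rangle\,dt .
$$

To compute $\tau_2$, let $\ell_x,\ell_z$ be the spin-2 matrices. The noise-averaged rotation in this representation is $\exp[t(i\Omega\ell_x-\Gamma\ell_z^2)]$, and $\langle P_2\rangle$ is its $m=0$ diagonal element. Thus $\tau_2=x_0$, where $(\Gamma\ell_z^2-i\Omega\ell_x)x=|0\rangle$. In the basis $|0\rangle$, $(|1\rangle+|{-1}\rangle)/\sqrt2$, $(|2\rangle+|{-2}\rangle)/\sqrt2$, this reads

$$
-i\sqrt3\,\Omega x_1=1,\qquad \Gamma x_1=i\Omega(\sqrt3x_0+x_2),\qquad 4\Gamma x_2=i\Omega x_1 .
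$$

The solution has $x_0=\Gamma/3\Omega^2+1/12\Gamma$.

The fast-rotation limit is $(\Omega,\Gamma,q)\to(\Omega/\epsilon^2,\Gamma/\epsilon^2,q/\epsilon)$ with $\epsilon\to0$, which keeps $q^2\tau_2$ fixed. We use the diffusion-approximation theorem [18]. For a smooth mean-zero vector field $B(\xi)$ on a compact manifold, driven by such a mixing process $\xi_t$, the flow of $\epsilon^{-1}B(\xi_{t/\epsilon^2})$ converges in law on bounded time intervals. The limit is the diffusion with generator $\int_0^\infty\langle B(\xi_0)B(\xi_t)\rangle\,dt$.

The theorem is needed only for the finite-dimensional process $U(t)$, through which the drive enters Eq. (S1). It gives the generator

$$
\mathcal L=\kappa\sum_aL_a^2,\qquad \kappa=\frac{q^2\tau_2}{15}=\frac{\gamma}{32},
$$

where $L_a$ generates $\Psi\to e^{-isQ_a}\Psi$. This is Eq. (3).

### Spectral budget

The commutator $i[Q_a,F_i]=\sum_bf_{aib}Q_b$ defines totally antisymmetric structure constants. The spin-2 Casimir gives $\sum_{a,i}f_{aib}f_{aib'}=6\delta_{bb'}$. Taking the trace and using isotropy gives $\sum_{a,b}f_{aib}f_{ai'b}=10\delta_{ii'}$. Since $L_aM_i=\sum_bf_{aib}\mathcal N_b$ and $\sum_aL_a^2M_i=-10M_i$, the product rule yields

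$$
\mathcal L\big[\mathbf M(\mathbf r)\cdot\mathbf M(\mathbf r')\big]=\kappa\Big[12\sum_a\mathcal N_a(\mathbf r)\mathcal N_a(\mathbf r')-20\,\mathbf M(\mathbf r)\cdot\mathbf M(\mathbf r')\Big]. \tag{S7}
$$

The undriven dynamics gives $\partial_tM_i=-\nabla\cdot\mathbf J_i$, with $\mathbf J_i={\rm Im}\,\Psi^\dagger F_i\nabla\Psi$. Itô's formula and a Fourier transform then give Eq. (4), with

$$
\mathcal T(k)=-c_2\int\frac{d^dk'}{(2\pi)^d}\,\delta(|\mathbf k'|-k)\sum_i{\rm Im}\big\langle\widetilde M_i^*(\mathbf k')\,\mathbf k'\cdot\widetilde{\mathbf J}_i(\mathbf k')\big\rangle .
$$

Equation (S7) holds for every pair of points. The formula for $I(k)$ is therefore unchanged by column integration, windowing, or finite imaging resolution. Spin isotropy gives $E_s=3E_z$ and $E_{\mathcal N}=5E_Q$, which proves Eq. (6).

The SU(3) completeness relation gives $|\mathbf M|^2+\sum_a\mathcal N_a^2=\frac43n^2$. At $\mathbf r=\mathbf r'$, Eq. (S7) becomes

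$$
\mathcal L|\mathbf M|^2=32\kappa\big(\tfrac12n^2-|\mathbf M|^2\big).
$$

All other terms of $\mathcal E$ are SU(3) invariant, and the undriven dynamics conserves $\mathcal E$. This proves Eq. (5).

The projection $\Psi\mapsto\Psi_K$ commutes with the noise, so the same calculation for $\Psi_K$ proves Eq. (7). Finally, $\frac12\mathcal E_{s0}-\mathcal E_s=-\int p_1(\Psi)$, and the real gradient of $p_1$ has norm $|c_2||z|^3$. The mean value theorem gives Eq. (8).

## Direct transfer to high wavenumbers

We now assume $c_2\ne0$. The symbol $D$ denotes the real derivative.

### Averaged energy gain

**Lemma 2.** *For $\phi\in\Sigma\cap\Sigma_6$, with $n=|\phi|^2$ and $\mathbf j={\rm Im}\,\phi^\dagger\nabla\phi$,*

$$
\int dU\,DG_{p_U}(\phi)\big[X_{p_U}(\phi)\big]=c_2^2\int n\big(n|\nabla\phi|^2-|\mathbf j|^2\big)\ \ge\ \frac{c_2^2}{4}\int n|\nabla n|^2. \tag{S8}
$$

*The right side is positive if $\phi\ne0$.*

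*Proof.* Write $X=X_{p_U}$ and $Z(z)=DX(z)X(z)$. Differentiating Eq. (S5) gives

$$
DG_{p_U}(\phi)[X(\phi)]=\sum_{i=1}^d\int\Big(|DX(z)v|^2+{\rm Re}\,v^\dagger DZ(z)v\Big)_{z=\phi,\ v=\partial_i\phi}. \tag{S9}
$$

We average the integrand at fixed $z$ and $v$. Put $n=|z|^2$ and $z^\dagger v=\rho+i\chi$. Then

$$
X(z)=-ic_2\Big(\frac n2z-b_U\Big),\qquad b_U=a_U(z,z)\,U^\dagger\overline{Uz}=\frac12\frac{\partial|a_U(z,z)|^2}{\partial\bar z}.
$$

By Eq. (S2), the Haar mean of $b_U$ is $nz/2$.

Along the flow of $X$, $n$ is constant and $\frac{d}{ds}a_U(z,z)=ic_2n\,a_U(z,z)$. Differentiating $X$ along this flow gives

$$
Z=-c_2^2\Big(\frac{n^2}{4}z+nb_U-|a_U(z,z)|^2z\Big),\qquad \int dU\,Z=-\frac{c_2^2}{4}n^2z .
$$

Therefore

$$
\int dU\,{\rm Re}\,v^\dagger DZ\,v=-c_2^2\Big(\frac14n^2|v|^2+n\rho^2\Big). \tag{S10}
$$

Next,

$$
Db_U\,v=U^\dagger\big[2a_U(z,v)\overline{Uz}+a_U(z,z)\overline{Uv}\big].
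$$

Its mean is $w=nv/2+\rho z$, with $|w|^2=n^2|v|^2/4+2n\rho^2$. Applying Eq. (S2) to the two squares and the cross term gives

$$
\int dU\,|Db_Uv|^2=\big[n^2|v|^2+n(\rho^2+\chi^2)\big]+\tfrac12n^2|v|^2+2n(\rho^2-\chi^2).
$$

Since $DX\,v=-ic_2(w-Db_Uv)$, subtracting $|w|^2$ yields

$$
\int dU\,|DX\,v|^2=c_2^2\Big(\frac54n^2|v|^2+n\rho^2-n\chi^2\Big). \tag{S11}
$$

The sum of Eqs. (S10) and (S11) is $c_2^2n(n|v|^2-\chi^2)$, which proves the equality in Eq. (S8). The inequality follows from $n|v|^2\ge\rho^2+\chi^2$ and $\rho=\partial_in/2$. The last integral vanishes only for constant $n$, and an integrable constant is zero. ∎

### Absence of an energy ceiling

**Lemma 3.** *From every nonzero $\phi_*\in\Sigma$, some piecewise constant control strictly increases $H$.*

*Proof.* Suppose that none does. Let $\phi(t)$, $0\le t\le1$, be the solution from $\phi_*$ with zero control. It conserves $H$. Fix $p=p_U$. Hölder's inequality gives

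$$
\|X_p(\phi)\|_\Sigma+\|DG_p(\phi)\|_{\Sigma^*}\le C\|\phi\|_\Sigma^2\|\phi\|_{\Sigma_6}.
$$

Both $t\mapsto X_p(\phi(t))\in\Sigma$ and $t\mapsto DG_p(\phi(t))\in\Sigma^*$ are thus square integrable. Almost every $s\in(0,1)$ is a Lebesgue point of both, and we fix such an $s$.

For small $\tau>0$, apply zero control until time $s$ and the constant control $(\sigma/\tau)p$ on $[s,s+\tau]$. For small $\sigma$ of either sign, this lies in $\mathcal C$. Call the solution $\phi^\sigma$. By Eq. (S5), the gain in $H$ is

$$
\frac\sigma\tau\int_s^{s+\tau}G_p(\phi^\sigma)\,dt=\sigma w_1+\sigma^2w_2+O(\sigma^3),
$$

where

$$
w_2=\frac1\tau\int_s^{s+\tau}DG_p(\phi(t))[\eta(t)]\,dt,\qquad \eta=\partial_\sigma\phi^\sigma\big|_{\sigma=0}.
$$

The gain is nonpositive for both signs of $\sigma$. Hence $w_1=0$ and $w_2\le0$.

The variation solves

$$
\partial_t\eta=-ih\eta+\tau^{-1}X_p(\phi)+B\eta,\qquad \eta(s)=0,
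$$

where $B$ is the linearization of $-ig|\phi|^2\phi$. By Eq. (S4), $\|B\eta\|_{L^1_t\Sigma}\le C\tau^{1/2}\|\eta\|_{\mathcal Y}$ on $[s,s+\tau]$. Equation (S3) and the Lebesgue property then show that $\|\eta\|_{\mathcal Y}$ stays bounded as $\tau\to0$. Duhamel's formula and the strong continuity of $e^{-ith}$ on $\Sigma$ give

$$
\sup_{s\le t\le s+\tau}\Big\|\eta(t)-\frac{t-s}{\tau}X_p(\phi(s))\Big\|_\Sigma\to0 .
$$

Using the Lebesgue property of $DG_p$, we obtain $w_2\to\frac12DG_p(\phi(s))[X_p(\phi(s))]$.

For each $U$, this limit is therefore nonpositive at almost every $s$. It is bounded in absolute value by $C\|\phi(s)\|_{\Sigma_6}^2$, which is integrable. Integrating over $s$ and $U$ contradicts Lemma 2, because $\phi(s)\neq0$. ∎

**Lemma 4.** *From every nonzero $\phi_0\in\Sigma$, piecewise constant controls reach arbitrarily large values of $H$.*

*Proof.* Suppose that the supremum of $H$ over reachable states is $R<\infty$. Choose reachable states $\phi_j$ with $H(\phi_j)\to R$. A subsequence converges in $L^2$ to some $\phi_*\in\Sigma$, which is nonzero because $N$ is conserved.

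Apply any fixed piecewise constant control to $\phi_j$. The resulting states are still reachable, so the gain in $H$ is at most $R-H(\phi_j)\to0$.

By Eq. (S6), this gain is a finite signed sum of values of functionals $P_p$, which are continuous on $L^4$. By Lemma 1, it converges to the gain from $\phi_*$ under the same control. This holds even if $H(\phi_j)$ does not converge to $H(\phi_*)$. Thus no piecewise constant control increases $H$ from $\phi_*$, contradicting Lemma 3. ∎

### Realization by the noise

**Lemma 5.** *If the noise is complete, then $p_{U(\cdot)}$ lies with positive probability in every weak-$*$ neighborhood of every piecewise constant control on $[0,T]$.*

*Proof.* By the support theorem [19], $U(t)$ has positive probability of staying uniformly close to any solution of

$$
\dot U=-i\Big(A_0+\sum_{l\ge1}w_l(t)A_l\Big)U,\qquad U(0)=1,
$$

with piecewise constant real $w_l$.

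By completeness, every element of SU(3) is a finite product of matrices $e^{-isA_l}$ with $l\ge1$ and $s\in\mathbb R$. Large values of the $w_l$ implement such a product in arbitrarily short time and with arbitrarily small error. Applying these pulses at closely spaced times, we approximate any piecewise constant SU(3) path in $L^1$.

Each point of $\mathcal C$ is a finite convex combination of the $p_U$. Rapid switching among the corresponding $U$, with time fractions equal to the weights, approximates the prescribed control weak-$*$. ∎

The noise in Eq. (3) is complete because commutators of the $Q_a$ span the $F_i$. For $A_1=F_z+\alpha F_z^2$ and $A_2=F_x$, the double commutator with $A_1$ multiplies the $(+1,0)$ and $(0,-1)$ parts of $F_x$ by $(1+\alpha)^2$ and $(1-\alpha)^2$. For $0<|\alpha|<1$, this separates the two parts. One more commutator with $A_1$ supplies their imaginary counterparts, and these four matrices generate $\mathfrak{su}(3)$.

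### Proof of the theorem

Since $H$ and $\mathcal E$ are comparable, we may work with $t_R=\inf\{t:H>R\}$. We claim that there are $T,\theta>0$ such that $\mathbb P(t_R\le T)\ge\theta$ for all initial states with $N$ atoms.

If not, there are states $\phi_j$ with $H(\phi_j)\le R$ and $\mathbb P_{\phi_j}(t_R\le j)\to0$. A subsequence converges in $L^2$ to a state $\phi_0$ with $N$ atoms. Lemma 4 gives a piecewise constant control $p$ that takes $\phi_0$ above $R$ at some time $T_0$.

There is then a weak-$*$ neighborhood $\mathcal O$ of $p$ such that, for all large $j$, every control in $\mathcal O$ takes $\phi_j$ above $R$ by time $T_0$. Otherwise, since the weak-$*$ topology on controls is metrizable, we could extract a sequence contradicting Lemma 1. By Lemma 5, $\mathbb P(p_{U(\cdot)}\in\mathcal O)$ is positive, and it does not depend on $j$. This contradiction proves the claim.

The Markov property of $\Psi$ now gives $\mathbb P(t_R>jT)\le(1-\theta)^j$, which proves Eq. (10). Taking $R$ through the integers shows that $\sup_tH=\infty$ almost surely.

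It remains to show that the growth is kinetic. Suppose that $\|\nabla\phi(t)\|_{L^2}\le v$ for all $t$ along some path. The interaction energy is then bounded, by the Gagliardo–Nirenberg inequality. For $y=\int|\mathbf r|^2n$, the virial identity reads

$$
\ddot y=2\|\nabla\phi\|_{L^2}^2-4\int Vn+2d\int\Big(\frac g2|\phi|^4+p(\phi)\Big)\le C-cy,
$$

with $c>0$. We also have $|\dot y|\le2v\sqrt y$.

If $\sqrt{y(t_0)}=L$, then $L/2\le\sqrt y\le3L/2$ during the following time $L/2v$. Integrating $\ddot y$ over that interval gives

$$
-5vL\le\Big(C-\frac{cL^2}{4}\Big)\frac{L}{2v},
$$

so $L^2\le4(C+10v^2)/c$. Hence $y$, and with it $H$, is bounded along this path. Such paths have probability zero.

The kinetic energy is therefore almost surely unbounded. Its part at $k\le K$ never exceeds $NK^2/2$, so its part at $k>K$ is unbounded for every $K$. ∎

For detuning noise alone, fix the initial state, $R$ and $T$. By Lemma 1, the set of continuous paths $U(\cdot)$ for which $H$ exceeds $R$ on $[0,T]$ is open. Convergence in law and the theorem for Eq. (3) then give

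$$
\liminf_{\epsilon\to0}\mathbb P_\epsilon\Big(\sup_{t\le T}H>R\Big)\ge1-Ce^{-bT}.
$$

Letting $T\to\infty$ gives the statement made in the main text.
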